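\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tF}{\mathrm F}
\newcommand{\T}{{\mathrm T}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the oracle inequality for\\ robust reduced-rank regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust reduced-rank regression fits a low-rank coefficient matrix together with a row-sparse matrix of outlying effects. She and Chen proved that its global minimizers obey an oracle inequality for every design matrix and every penalty that dominates the hard-thresholding penalty. We give a short, self-contained proof with explicit constants, valid for sub-Gaussian noise with dependent entries. Enlarging the span of the outlying coordinates until it is invariant under the hat matrix separates rank from sparsity by linear algebra alone. Rounding the small rows at random then carries the bound from the $\ell_0$ penalty to all the others. The argument uses no chaining, no covering of low-rank matrices and no theory of thresholding rules. The bounds for the constrained and convex forms follow in a few more lines.
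\end{abstract}

\section{Introduction}

Let $Y\in\mathbb R^{n\times m}$ contain $n$ observations of $m$ responses, and let $X\in\mathbb R^{n\times p}$ be a fixed design of rank $q$. The mean-shift model is
\begin{equation}\label{model}
Y=XB^*+C^*+\cE ,
\end{equation}
where the nonzero rows of $C^*$ mark the outliers and $\cE$ is noise. \citet{SC17} estimate $(B^*,C^*)$ by solving
\begin{equation}\label{r4}
\min_{B,C}\ \frac12\|Y-XB-C\|_\tF^2+P(C;\lambda)\quad\text{subject to } \rank(B)\le r .
\end{equation}
Here $P(C;\lambda)=\sum_{i=1}^nP(\|c_i\|_2;\lambda)$, and $c_i^\T$ is the $i$th row of $C$. Their main theoretical result, Theorem~3 of that paper, is an oracle inequality for the prediction error of \eqref{r4} that asks nothing of $X$. For bounded penalties it gives the minimax rate up to a logarithm, which is their case for redescending $\psi$-functions.

The original proof has two technical ingredients. One is a deviation bound that is uniform over low-rank matrices and, at the same time, over the column spaces left by deleting rows of $X$. Its proof is omitted there, with a reference to \citet{She17}; see also \citet{ST19}. Bounds of this kind are usually derived from entropy estimates and Dudley's integral, as in \citet{HH16}, or for Gaussian noise from concentration of Ky Fan norms, as in \citet{Giraud11}. The other ingredient replaces the penalty by the $\ell_0$ penalty through an auxiliary nonconvex problem, whose minimizers are described by the thresholding theory of \citet{She12}. Later work on mean-shift models treats other settings, such as a single response \citep{SWS22} or a random sub-Gaussian design \citep{HGD26}. We know of no other proof of the theorem.

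In this note both ingredients are removed. The first gives way to the remark that two projections commute, and the second to the variance of a two-point distribution. What remains to be bounded is one spectral norm and a finite maximum of quadratic forms. Section~\ref{sec:idea} explains the approach and its sources. Section~\ref{sec:results} states the oracle inequality, followed by the companion bounds for the constrained and convex forms. The proof of the oracle inequality is contained in Appendices~\ref{app:notation} and~\ref{app:main} and relies on no outside result. The minimax lower bound and the algorithmic results of \citet{SC17} are separate statements, which we neither use in the proofs nor reprove.

We write $[n]=\{1,\ldots,n\}$ and $\langle U,V\rangle=\operatorname{tr}(U^\T V)$, and use $\|\cdot\|_\tF$ and $\|\cdot\|_2$ for the Frobenius and spectral norms. For a matrix $C$, let $\cJ(C)=\{i:c_i\ne0\}$, $J(C)=|\cJ(C)|$ and $\|C_\cJ\|_{2,1}=\sum_{i\in\cJ}\|c_i\|_2$, with the subscript dropped when $\cJ=[n]$. The hat matrix $\Pi$ is the orthogonal projection onto the column space of $X$, and $u_1,\ldots,u_n$ is the standard basis of $\mathbb R^n$. The hard-thresholding penalty is
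\[
P_H(t;\lambda)=\begin{cases}\lambda t-t^2/2,&0\le t<\lambda,\\ \lambda^2/2,&t\ge\lambda,\end{cases}
\qquad P_H(C;\lambda)=\sum_{i=1}^nP_H(\|c_i\|_2;\lambda).
\]
Results of \citet{SC17} are numbered as in the arXiv version.

\section{Separating Rank from Sparsity}\label{sec:idea}

\subsection{Motivation}

The analysis of \eqref{r4} comes down to bounding $\langle\cE,D\rangle$, where $D=XB+C$, the matrix $B$ has rank at most $2r$, and $C$ is supported on a set $\cJ$ of rows. The two summands cannot be treated one at a time, because for a general design they may be large while their sum is small. An orthogonal splitting of $D$ is needed.

\citet{SC17} split $D$ into its rows inside and outside $\cJ$. The second piece has low rank, but its columns lie in a space that moves with $\cJ$. A spectral-norm bound followed by a union bound over $\cJ$ then costs $r|\cJ|\log n$ instead of $|\cJ|\log n$. A similar product appears in the rate of \citet{BSW12} for a related model. Avoiding it is the purpose of the joint deviation bound in the original proof.

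\subsection{An invariant splitting and a random rounding}

We split along a slightly larger space,
\begin{equation}\label{space}
V_\cJ=\operatorname{span}\{\Pi u_i,\ (I-\Pi)u_i:\ i\in\cJ\},\qquad \dim V_\cJ\le2|\cJ| .
\end{equation}
This space contains the columns of $C$ and is invariant under $\Pi$. The component of $D$ orthogonal to it therefore has low rank and has its columns in the column space of $X$, whatever $\cJ$ may be. So the rank is paid for by the single variable $\|\Pi\cE\|_2$, and the union bound over $\cJ$ never involves $r$. The only price is a doubling of the dimension.

This handles the $\ell_0$ penalty. For other penalties, we round each row of norm less than $\lambda$, without bias, to a row of norm $0$ or $\lambda$. The variance so created, plus $\lambda^2$ times the expected number of nonzero rows, is exactly $2P_H(C;\lambda)$. The bound for $P_H$ is thus an average of bounds for the $\ell_0$ penalty.

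\subsection{Connections with earlier work}

The opening comparison of objective values, the use of subadditivity of $P_H$, and the handling of the design condition in Theorem~\ref{th:l1} follow \citet{SC17}. Controlling a rank constraint by $\|\Pi\cE\|_2$ is the method of \citet{BSW11}. Subspaces like \eqref{space} are familiar from the geometry of two projections \citep{Halmos69}.

The rounding is a form of Maurey's empirical method \citep{Pisier81}, which has been used to extend sparsity oracle inequalities, for example by \citet{RT11}. The particular probabilities are those of threshold sampling \citep{DLT05}. The resulting identity is a probabilistic reading of the known fact that $P_H$ is the quadratic envelope of the $\ell_0$ penalty \citep{SBA15,CGO20}.

Lemma~\ref{lem:mean} below combines three standard devices: Gaussian linearization \citep{HKZ12}, a weighted union bound \citep{BM01}, and a net of the sphere \citep{Vershynin18}. Our contribution is the use of \eqref{space} and of the rounding in this problem, which makes these devices sufficient.

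\section{Nonasymptotic Risk Bounds}\label{sec:results}

Throughout, \eqref{model} holds with arbitrary $X$, $B^*$ and $C^*$, and for some $\sigma>0$,
\begin{equation}\label{subg}
E\exp\langle\cE,U\rangle\le\exp(\sigma^2\|U\|_\tF^2/2)\qquad\text{for all }U\in\mathbb R^{n\times m}.
\end{equation}
Independent $N(0,\sigma^2)$ entries satisfy \eqref{subg}. So does any noise whose vectorization is a centred sub-Gaussian vector, with $\sigma$ an absolute multiple of its scale. Errors are measured by $M(B,C)=\|XB+C\|_\tF^2$. As in \citet{SC17}, the only conditions on the penalty are
\begin{equation}\label{pen}
P(0;\lambda)=0,\qquad P(t;\lambda)\ge P_H(t;\lambda)\quad(t\ge0).
\end{equation}

\begin{theorem}\label{th:main}
Let $\lambda=A\sigma\{m+\log(n/s)\}^{1/2}$ with $A\ge6$ and $0<s\le n$. Let $P$ satisfy \eqref{pen}, and let $(\hat B,\hat C)$ be a global minimizer of \eqref{r4}. Then for every $(B,C)$ with $\rank(B)\le r$,
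\[
E\{M(\hat B-B^*,\hat C-C^*)\}\le4M(B-B^*,C-C^*)+6P(C;\lambda)+384\sigma^2(q+m)r+24\sigma^2s .
\]
\end{theorem}

The case $s=1$ is Theorem~3 of \citet{SC17}. When $P$ is bounded by $L\lambda^2$ we have $P(C;\lambda)\le L\lambda^2J(C)$, and the next statement is immediate.

\begin{corollary}\label{cor}
Suppose in addition that $P(t;\lambda)\le L\lambda^2$ for all $t$. Then
\begin{align*}
E\{M(\hat B-B^*,\hat C-C^*)\}\le{}&\inf_{\rank(B)\le r,\ C}\{4M(B-B^*,C-C^*)+6L\lambda^2J(C)\}\\
&+384\sigma^2(q+m)r+24\sigma^2s .
\end{align*}
\end{corollary}

\begin{remark}
With $s=1$ and $r\ge1$ this gives Corollary~1 of \citet{SC17}. If $\rank(B^*)\le r$ and a bound $J(C^*)\le s$ is known, using that $s$ gives the order $\sigma^2\{(q+m)r+sm+s\log(en/s)\}$. This is the order of the minimax lower bound in their Theorem~5, with no logarithmic gap.
\end{remark}

\begin{remark}\label{rem:A}
The value $6$ is only a convenience. For any $A>2$, take $1<a\le A/2$ and $\kappa=(a+1)/(a-1)$. The same proof bounds the risk by
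\[
\kappa^2M(B-B^*,C-C^*)+4\kappa P(C;\lambda)+a\kappa\sigma^2\{64(q+m)r+4s\}.
\]
In particular, the factor on the bias term can be brought as close to one as desired by increasing $A$.
\end{remark}

The same two lemmas cover the constrained form and the convex penalty. The following results are Theorems~4 and~6 of \citet{SC17}, with explicit constants.

\begin{theorem}\label{th:constr}
Let $\varrho\in\{0,\ldots,n\}$, and let $(\hat B,\hat C)$ minimize $\|Y-XB-C\|_\tF^2$ subject to $\rank(B)\le r$ and $J(C)\le\varrho$. Then for every feasible $(B,C)$,
\begin{align*}
E\{M(\hat B-B^*,\hat C-C^*)\}\le{}&4M(B-B^*,C-C^*)+384\sigma^2(q+m)r\\
&+48\sigma^2\varrho\{m+\log(en/\varrho)\},
\end{align*}
where the last term is zero if $\varrho=0$.
\end{theorem}

\begin{theorem}\label{th:l1}
Let $(\hat B,\hat C)$ solve \eqref{r4} with $P(C;\lambda)=\lambda\|C\|_{2,1}$, where $\lambda=A\sigma(m+\log n)^{1/2}$, $A\ge2+4/\vartheta$ and $\vartheta>0$. Fix $(B,C)$ with $\rank(B)\le r$, and put $\cJ=\cJ(C)$. Suppose that, for some $K\ge0$,
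\begin{equation}\label{compat}
(1+\vartheta)\|C'_\cJ\|_{2,1}\le\|C'_{\cJ^c}\|_{2,1}+K|\cJ|^{1/2}\|(I-Q)C'\|_\tF
\end{equation}
for every $C'$ and every orthogonal projection $Q$ of rank at most $2r$ whose range lies in the column space of $X$. Then
\begin{align*}
E\{M(\hat B-B^*,\hat C-C^*)\}\le{}&4M(B-B^*,C-C^*)+12K^2\lambda^2J(C)\\
&+768\sigma^2(q+m)r+48\sigma^2 .
\end{align*}
\end{theorem}

\appendix
\section{Proofs}

\subsection{Notation and definitions}\label{app:notation}

Let $R_\cJ$ be the orthogonal projection onto the space $V_\cJ$ in \eqref{space}, with $R_\emptyset=0$. Given $0<s\le n$, set
\[
\tau=2\sigma\{m+\log(n/s)\}^{1/2},\quad
Z=\max_{\cJ\subset[n]}\big(\|R_\cJ\cE\|_\tF^2-\tau^2|\cJ|\big),\quad
W=2r\|\Pi\cE\|_2^2+Z .
\]

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}

We use two lemmas, proved below. The first holds for every value of $\cE$.

\begin{lemma}\label{lem:det}
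Let $a>0$ and $D=XB+C$, where $\rank(B)\le2r$ and $C$ is arbitrary. Then
\begin{align}
2\langle\cE,D\rangle&\le\frac1a\|D\|_\tF^2+a\tau^2J(C)+aW,\label{l0}\\
2\langle\cE,D\rangle&\le\frac1a\|D\|_\tF^2+\frac2aP_H(C;\lambda)+aW\qquad\text{for every }\lambda\ge a\tau.\label{ph}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:mean}
Under \eqref{subg}, $E(W)\le64\sigma^2(q+m)r+4\sigma^2s$.
\end{lemma}

Write $\hat M=M(\hat B-B^*,\hat C-C^*)$ and $M_0=M(B-B^*,C-C^*)$, and let $\Delta=\hat C-C$ and $D=X(\hat B-B)+\Delta$. Note that $\rank(\hat B-B)\le2r$. Comparing the objective values at $(\hat B,\hat C)$ and $(B,C)$ gives
\begin{equation}\label{basic}
\hat M+2P(\hat C;\lambda)\le M_0+2P(C;\lambda)+2\langle\cE,D\rangle .
\end{equation}
The triangle inequality and $(x+y)^2\le3x^2/2+3y^2$ give
\begin{equation}\label{tri}
\|D\|_\tF^2/3\le\hat M/2+M_0 .
\end{equation}
The function $P_H(\cdot;\lambda)$ is nondecreasing and concave and vanishes at zero, so it is subadditive. With \eqref{pen}, this shows that $P_H(\Delta;\lambda)\le P(\hat C;\lambda)+P(C;\lambda)$. Since $\lambda=A\tau/2\ge3\tau$, we may apply \eqref{ph} with $a=3$ in \eqref{basic}:
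\[
\hat M+2P(\hat C;\lambda)\le\frac12\hat M+2M_0+\frac83P(C;\lambda)+\frac23P(\hat C;\lambda)+3W .
\]
As $P\ge0$, it follows that
\[
\hat M\le4M_0+6P(C;\lambda)+6W .
\]
Take expectations and use Lemma~\ref{lem:mean}. \qed

\subsection*{Proof of Lemma \ref{lem:det}}

Let $R=R_{\cJ(C)}$. The range of $R$ contains $u_i=\Pi u_i+(I-\Pi)u_i$ for each $i\in\cJ(C)$, so $RC=C$. The matrix $\Pi$ fixes or annihilates each spanning vector in \eqref{space}, so $\Pi R=R\Pi R$. Transposing shows that $\Pi R=R\Pi$. Hence
\[
D_0=(I-R)D=(I-R)XB
\]
has rank at most $2r$ and satisfies $\Pi D_0=D_0$. Therefore
\begin{align*}
\langle\cE,D\rangle&=\langle R\cE,RD\rangle+\langle\Pi\cE,D_0\rangle\\
&\le\|R\cE\|_\tF\|RD\|_\tF+(2r)^{1/2}\|\Pi\cE\|_2\|D_0\|_\tF ,
\end{align*}
where the last term comes from the singular value decomposition of $D_0$ and the Cauchy--Schwarz inequality. Apply $2xy\le ax^2+y^2/a$ to both products. Since $\|RD\|_\tF^2+\|D_0\|_\tF^2=\|D\|_\tF^2$ and $\|R\cE\|_\tF^2\le Z+\tau^2J(C)$, we obtain \eqref{l0}.

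For \eqref{ph}, keep $\cE$ fixed and draw a random matrix $\tilde C$ row by row. Let $t_i=\|c_i\|_2$. If $0<t_i<\lambda$, put $\tilde c_i=\lambda c_i/t_i$ with probability $t_i/\lambda$, and $\tilde c_i=0$ otherwise. In all other cases put $\tilde c_i=c_i$. Write $\tilde E$ for the average over this draw. Then $\tilde E(\tilde c_i)=c_i$ and
\[
\tilde E\big(\|\tilde c_i-c_i\|_2^2+\lambda^21_{\tilde c_i\ne0}\big)=2P_H(t_i;\lambda),
\]
because the left side is $(\lambda t_i-t_i^2)+\lambda t_i$ for $t_i<\lambda$ and $\lambda^2$ for $t_i\ge\lambda$. Thus $\tilde D=XB+\tilde C$ satisfies
\[
\tilde E(\tilde D)=D,\qquad \tilde E\{\|\tilde D\|_\tF^2+\lambda^2J(\tilde C)\}=\|D\|_\tF^2+2P_H(C;\lambda).
\]
Apply \eqref{l0} to $\tilde D$, use $a\tau^2\le\lambda^2/a$, and average. This gives \eqref{ph}. \qed

\subsection*{Proof of Lemma \ref{lem:mean}}

Let $S$ be the orthogonal projection onto a $d$-dimensional subspace of $\mathbb R^{n\times m}$, and let $G$ be a standard Gaussian element of that subspace, independent of $\cE$. Integrating first over $G$, and then in the opposite order using \eqref{subg}, we have
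\begin{equation}\label{chi}
E\exp\Big\{\frac{\|S(\cE)\|_\tF^2}{4\sigma^2}\Big\}
=E\exp\Big(\frac{\langle\cE,G\rangle}{2^{1/2}\sigma}\Big)
\le E\exp\Big(\frac{\|G\|_\tF^2}4\Big)=2^{d/2}.
\end{equation}
The projection $U\mapsto R_\cJ U$ has $d\le2m|\cJ|$, so that $2^{d/2}\le e^{m|\cJ|}$. Bounding the maximum in $Z$ by a sum,
\[
E\exp\Big(\frac Z{4\sigma^2}\Big)\le\sum_{\cJ\subset[n]}\exp\Big\{\Big(m-\frac{\tau^2}{4\sigma^2}\Big)|\cJ|\Big\}=\Big(1+\frac sn\Big)^n\le e^s .
\]

Next let $\mathcal N$ be a maximal set of unit vectors in $\mathbb R^m$ at mutual distances greater than $1/2$. The balls of radius $1/4$ around them are disjoint and lie in a ball of radius $5/4$, so $|\mathcal N|\le5^m$. Every unit vector is within $1/2$ of $\mathcal N$, so $\|\Pi\cE\|_2\le2\max_{v\in\mathcal N}\|\Pi\cE v\|_2$. Using \eqref{chi} for the projections $U\mapsto\Pi Uvv^\T$, which have $d=q$,
\[
E\exp\Big(\frac{\|\Pi\cE\|_2^2}{16\sigma^2}\Big)\le5^m2^{q/2}\le e^{2(q+m)} .
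\]
By Jensen's inequality, $E(Z)\le4\sigma^2s$ and $E(\|\Pi\cE\|_2^2)\le32\sigma^2(q+m)$. \qed

\subsection{Proofs of Remark \ref{rem:A}, Theorem \ref{th:constr} \& Theorem \ref{th:l1}}

We keep the notation $\hat M$, $M_0$, $\Delta$ and $D$. In each case we give a pointwise bound, and Lemma~\ref{lem:mean} finishes the proof.

\medskip
\noindent\emph{Remark \ref{rem:A}.} Use \eqref{ph} with the given $a$, and replace \eqref{tri} by $\|D\|_\tF^2/a\le2\hat M/(a+1)+2M_0/(a-1)$. Then \eqref{basic} becomes $\hat M/\kappa\le\kappa M_0+4P(C;\lambda)+aW$.

\medskip
\noindent\emph{Theorem \ref{th:constr}.} Here \eqref{basic} holds without the penalty terms, and $J(\Delta)\le2\varrho$. From \eqref{l0} with $a=3$ and \eqref{tri},
\[
\hat M\le4M_0+12\varrho\tau^2+6W .
\]
Choose $s=\varrho$ if $\varrho\ge1$. If $\varrho=0$, let $s\to0$ after taking expectations.

\medskip
\noindent\emph{Theorem \ref{th:l1}.} Take $s=1$ and $\theta=\vartheta/(2+\vartheta)$, so that $\tau\le\theta\lambda$ and $1+\theta=(1-\theta)(1+\vartheta)$. Apply \eqref{ph} with $a=6$ and threshold $6\tau$. Since $P_H(t;6\tau)\le6\tau t$,
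\[
2\langle\cE,D\rangle\le\|D\|_\tF^2/6+2\theta\lambda\|\Delta\|_{2,1}+6W .
\]
Also $\|C\|_{2,1}-\|\hat C\|_{2,1}\le\|\Delta_\cJ\|_{2,1}-\|\Delta_{\cJ^c}\|_{2,1}$. Hence \eqref{basic} gives
\[
\hat M\le M_0+\|D\|_\tF^2/6+6W+2(1-\theta)\lambda\{(1+\vartheta)\|\Delta_\cJ\|_{2,1}-\|\Delta_{\cJ^c}\|_{2,1}\}.
\]
Let $Q$ project onto the column space of $X(\hat B-B)$, so that $(I-Q)\Delta=(I-Q)D$. By \eqref{compat}, the last term is at most
\[
2\lambda K|\cJ|^{1/2}\|D\|_\tF\le\|D\|_\tF^2/6+6K^2\lambda^2|\cJ| .
\]
Now \eqref{tri} yields $\hat M\le4M_0+12K^2\lambda^2|\cJ|+12W$. \qed

\begin{thebibliography}{99}

\bibitem[Birg\'e and Massart(2001)]{BM01}
Birg\'e, L. and P.~Massart (2001). Gaussian model selection. \emph{J. Eur. Math. Soc.} 3, 203--268.

\bibitem[Bunea et~al.(2011)]{BSW11}
Bunea, F., Y.~She, and M.~H. Wegkamp (2011). Optimal selection of reduced rank estimators of high-dimensional matrices. \emph{Ann. Statist.} 39, 1282--1309.

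\bibitem[Bunea et~al.(2012)]{BSW12}
Bunea, F., Y.~She, and M.~H. Wegkamp (2012). Joint variable and rank selection for parsimonious estimation of high-dimensional matrices. \emph{Ann. Statist.} 40, 2359--2388.

\bibitem[Carlsson et~al.(2020)]{CGO20}
Carlsson, M., D.~Gerosa, and C.~Olsson (2020). An unbiased approach to compressed sensing. \emph{Inverse Problems} 36. arXiv:1806.05283.

\bibitem[Duffield et~al.(2005)]{DLT05}
Duffield, N., C.~Lund, and M.~Thorup (2005). Learn more, sample less: control of volume and variance in network measurement. \emph{IEEE Trans. Inform. Theory} 51, 1756--1775.

\bibitem[Giraud(2011)]{Giraud11}
Giraud, C. (2011). Low rank multivariate regression. \emph{Electron. J. Statist.} 5, 775--799.

\bibitem[Halmos(1969)]{Halmos69}
Halmos, P.~R. (1969). Two subspaces. \emph{Trans. Amer. Math. Soc.} 144, 381--389.

\bibitem[He and Huang(2016)]{HH16}
He, K. and J.~Z. Huang (2016). Asymptotic properties of adaptive group Lasso for sparse reduced rank regression. arXiv:1609.06806.

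\bibitem[Hsu et~al.(2012)]{HKZ12}
Hsu, D., S.~M. Kakade, and T.~Zhang (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} 17, no.~52.

\bibitem[Hu et~al.(2026)]{HGD26}
Hu, Z., Y.~Gu, and J.~Deng (2026). Communication-efficient robust reduced-rank regression for distributed data. arXiv:2612.33796.

\bibitem[Pisier(1981)]{Pisier81}
Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, expos\'e~5. \'Ecole Polytechnique.

\bibitem[Rigollet and Tsybakov(2011)]{RT11}
Rigollet, P. and A.~Tsybakov (2011). Exponential screening and optimal rates of sparse estimation. \emph{Ann. Statist.} 39, 731--771.

\bibitem[She(2012)]{She12}
She, Y. (2012). An iterative algorithm for fitting nonconvex penalized generalized linear models with grouped predictors. \emph{Comput. Statist. Data Anal.} 56, 2976--2990.

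\bibitem[She(2017)]{She17}
She, Y. (2017). Selective factor extraction in high dimensions. \emph{Biometrika} 104, 97--110. arXiv:1403.6212.

\bibitem[She and Chen(2017)]{SC17}
She, Y. and K.~Chen (2017). Robust reduced-rank regression. \emph{Biometrika} 104, 633--647. arXiv:1509.03938.

\bibitem[She and Tran(2019)]{ST19}
She, Y. and H.~Tran (2019). On cross-validation for sparse reduced rank regression. \emph{J. R. Statist. Soc. B} 81, 145--161. arXiv:1812.11555.

\bibitem[She et~al.(2022)]{SWS22}
She, Y., Z.~Wang, and J.~Shen (2022). Gaining outlier resistance with progressive quantiles: fast algorithms and theoretical studies. \emph{J. Amer. Statist. Assoc.} 117. arXiv:2112.08471.

\bibitem[Soubies et~al.(2015)]{SBA15}
Soubies, E., L.~Blanc-F\'eraud, and G.~Aubert (2015). A continuous exact $\ell_0$ penalty (CEL0) for least squares regularized problem. \emph{SIAM J. Imaging Sci.} 8, 1607--1639.

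\bibitem[Vershynin(2018)]{Vershynin18}
Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\end{thebibliography}

\end{document}
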